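\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{Lie systems and B\"acklund transformations\\ of evolution equations}
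\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

B\"acklund transformations, Miura maps and Lax pairs are all defined by an auxiliary first order system whose compatibility follows from a given partial differential equation. Such a system is called a \emph{covering}, and its unknowns are called \emph{pseudopotentials} \cite{WE,KV}. The definition allows any nonlinearity in the pseudopotentials. Yet the classical examples are Riccati equations, or more generally Lie systems: their right hand sides lie in a finite-dimensional Lie algebra of vector fields, so that they have a superposition rule \cite{LS,OG,CGM} and can be linearized. We prove here that this is forced. Every irreducible covering of a scalar evolution equation of order at least two is a tower of Lie systems. The same holds for evolution systems with invertible and diagonalizable leading matrix. We assume nothing about integrability, spectral parameters, the number of pseudopotentials or the order of the derivatives involved.

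Let us recall the origin of the problem. The prolongation method of Wahlquist and Estabrook \cite{WE} was soon interpreted in terms of flat $SL(2)$ connections \cite{CPR,Sas}, and this led Anderson \cite{And} back to Lie's superposition rules. Ramos \cite{Ram} developed the geometry of Lie systems and their reduction, also for partial differential equations, and listed their relation with soliton equations among the questions left open. One direction of that relation is immediate: a zero-curvature representation gives a Lie system on each homogeneous space of its group. The converse is often taken as a working hypothesis. For instance, in singularity analysis the pseudopotential is assumed to satisfy a Riccati system \cite{MC}.

The closest earlier results are due to Igonin \cite{Ig1,Ig2}, see also \cite{IM}. He showed that coverings correspond to actions of certain Lie algebras, given by generators and relations and usually infinite-dimensional. He computed them for the Korteweg--de Vries and Krichever--Novikov equations, and proved that in these two cases every subalgebra of finite codimension contains an ideal of finite codimension \cite{Ig1}. This gives the converse for those equations. To our knowledge it was not available for a general evolution equation, even for a single pseudopotential. We will obtain it without computing the algebras.

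The work is organized as follows. In Section~\ref{s1} we give the definitions and state the main theorem. In Section~\ref{s2} we attach a Lie algebra to each covering, show that all its elements obey the dispersion relation of the equation, and reduce the theorem to the exclusion of Cartan's infinite primitive algebras. In Section~\ref{s3} we show that an algebra of Cartan type would contain sequences resembling $f^sY$, $s=1,2,\dots$, where $f$ is a function. In Section~\ref{s4} we prove that this is incompatible with dispersion. The idea is that the frequencies of the powers of a wave lie on a straight line, whereas the curve $\omega=\xi^n$ contains no line. Section~\ref{s5} contains applications and examples, and the Appendix two auxiliary lemmas.

\section{The concept of covering and its relation with Lie systems}\label{s1}

\subsection{Notation and basic definitions}

All functions are complex analytic and depend on finitely many variables, and all statements are local. We consider an evolution system
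\begin{equation}\label{evol}
u_t=K(x,t,u_0,\dots,u_n),\qquad u=(u^1,\dots,u^r),\quad u_j=\partial_x^ju,
\end{equation}
and denote by $K_a$ the $r\times r$ matrix $\partial K/\partial u_a$.

\begin{definition}
The system \eqref{evol} is \emph{nondegenerate} if $n\ge2$ and the matrix $K_n$ is invertible and diagonalizable on a dense open set.
\end{definition}

Every scalar equation of order at least two is nondegenerate. So are the nonlinear Schr\"odinger and Landau--Lifshitz equations, written as systems, and the reaction-diffusion systems with non-zero diffusion constants.

A \emph{covering} of \eqref{evol} is a system
\begin{equation}\label{cov}
w_x=X(x,t,u_0,u_1,\dots,w),\qquad w_t=T(x,t,u_0,u_1,\dots,w),
\end{equation}
for finitely many unknowns $w$, such that the vector fields
\[
D_x=\pd{}{x}+\sum_{j\ge0}u_{j+1}\cdot\pd{}{u_j}+X\cdot\pd{}{w},\qquad
D_t=\pd{}{t}+\sum_{j\ge0}D_x^j(K)\cdot\pd{}{u_j}+T\cdot\pd{}{w}
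\]
commute. A \emph{gauge transformation} is an invertible change of the variables $w$, which may depend on $x$, $t$ and the $u_j$. A \emph{first integral} is a function annihilated by $D_x$ and $D_t$. The covering is \emph{irreducible} if it has no non-constant first integral on any connected open set. Near a generic point, any covering becomes irreducible once the values of its first integrals are fixed (Lemma~\ref{irred}), so that it suffices to study irreducible ones.

For example, the Miura map gives the covering
\[
w_x=u+w^2,\qquad w_t=u_{xx}+2u^2+2u_xw+2uw^2
\]
of the equation $u_t=u_{xxx}+6uu_x$. It is a Lie system with Lie algebra $\mathfrak{sl}(2,\C)$.

\subsection{The main theorem}

\begin{definition}
A covering is a \emph{tower of Lie systems} if $w=(w_{(1)},\dots,w_{(p)})$ and
\begin{equation}\label{tower}
\pd{w_{(i)}}{x}=\sum_\alpha a_{i\alpha}\,X_{i\alpha}(w_{(i)}),\qquad
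\pd{w_{(i)}}{t}=\sum_\alpha b_{i\alpha}\,X_{i\alpha}(w_{(i)}),\qquad i=1,\dots,p,
\end{equation}
where for each $i$ the $X_{i\alpha}$ form a basis of a finite-dimensional Lie algebra of vector fields, and the coefficients $a_{i\alpha}$, $b_{i\alpha}$ depend only on $x$, $t$, the $u_j$ and $w_{(1)},\dots,w_{(i-1)}$.
\end{definition}

Recall that a transitive Lie algebra of vector fields is \emph{primitive} when its isotropy subalgebra is a maximal subalgebra.

\begin{theorem}\label{main}
Consider an irreducible covering of a nondegenerate evolution system. Near each point of a dense open set, it is gauge equivalent to a tower of Lie systems whose Lie algebras are transitive and primitive.
\end{theorem}

We will see in Section~\ref{s5} that the theorem fails if $n=1$ or if $K_n$ is singular, and that a tower cannot always be replaced by a single Lie system. From now on \eqref{evol} is assumed to be nondegenerate.

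\section{Geometric approach to coverings}\label{s2}

Since the tower will be built one step at a time, we allow for an intermediate covering from the start. Thus $w=(w',w'')$, where the equations for $w'$ do not involve $w''=(w^1,\dots,w^m)$. The group $w'$ may be empty. We call $x,t,u_j,w'$ the \emph{base variables}. We denote by $F$ the field of germs, at a given point, of meromorphic functions of the base variables, and by $E$ the corresponding field for all the variables. Finally, $\cV$ is the $E$-span of $\partial/\partial w^1,\dots,\partial/\partial w^m$.

\subsection{The Lie algebra of a covering}

Put $\nabla_x=\ad D_x$ and $\nabla_t=\ad D_t$. Choose $k>n$ such that $X$ and $T$ do not depend on $u_j$ for $j\ge k$, and define rows $\delta_j$ of $r$ vector fields by
\begin{equation}\label{delta}
\delta_j=\partial/\partial u_j\quad(j\ge k),\qquad \delta_{j-1}=-\nabla_x\delta_j\quad(j\in\Z).
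\end{equation}
They depend neither on $k$ nor on the gauge, and they preserve $F$. Up to components along $w$, the row $\delta_j$ equals $\partial/\partial u_j$ if $j\ge0$, and vanishes if $j<0$. Moreover,
\begin{equation}\label{nablat}
\nabla_t\delta_j=-\sum_{a=0}^n\sum_{b\ge0}\binom{j-a+b}{b}\,\delta_{j-a+b}\,D_x^b(K_a).
\end{equation}
For $j\ge k$ this is the usual formula for $\partial(D_x^iK)/\partial u_j$, and applying $-\nabla_x$ gives the formula with $j-1$ in place of $j$. For $Q=\delta_{-1}$ it reads
\begin{equation}\label{cosym}
\nabla_tQ=-\sum_{a=0}^n(-\nabla_x)^a(QK_a).
\end{equation}
For matrix zero-curvature representations, $Q$ is the characteristic element of Marvan and Sakovich, and \eqref{cosym} is due to them \cite{Mar,Sak}.

Let $c_{ij}$ be the $r\times r$ matrix of the brackets of the entries of $\delta_i$ with those of $\delta_j$. Its entries have components only along $w$. We have
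\begin{equation}\label{cij}
\nabla_xc_{ij}=-c_{i-1,j}-c_{i,j-1},\qquad\qquad c_{ij}=0\ \text{ if }\ i+j\ge2k.
\end{equation}
The second statement is clear for $i,j\ge k$, and follows in general from the first by descending induction on the smaller index.

Let $\cL_1$ be the space of sums $\sum_{j\ge j_0}\delta_ja_j$ with $j_0\in\Z$ and $a_j\in F^r$. These sums may be infinite. Let $\cL_2$ be the $F$-span of $\cL_1$ and the entries of all the $c_{ij}$. By \eqref{cij}, $[\cL_1,\cL_1]\subset\cL_2$, and by \eqref{delta} and \eqref{nablat} both spaces are stable under $\nabla_x$ and $\nabla_t$. An element of a module over the ring of differential operators $F[\nabla_x]$ is called \emph{torsion} if a non-zero operator annihilates it. The torsion elements form a submodule, which is stable under $\nabla_t$.

\begin{proposition}\label{struct}
Every element of $\cL_2/\cL_1$ is torsion, and $\cL=FD_x+FD_t+\cL_2$ is closed under the Lie bracket.
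\end{proposition}

\begin{proof}
The first part is modelled on the calculus of formal conservation laws \cite{MSS}. We work in the quotient of $\cL_2/\cL_1$ by its torsion, and suppose that it is not zero. Let $p$ be the largest value of $i+j$ for which $c_{ij}\ne0$ in it, and put $S=c_{p,0}$, $S'=c_{p-1,0}$. By \eqref{cij},
\[
c_{p-j,j}=(-1)^jS,\qquad c_{p-1-j,j}=(-1)^j(S'-j\nabla_xS),
\]
so that $S\neq0$. Since $n\ge2$, both $c_{p,n}$ and $c_{p-1,n}$ vanish. We apply $\nabla_t$ to them and use \eqref{nablat}. With the notation $\Gamma(S)=(-1)^nK_n^TS+SK_n$ we obtain
\[
\Gamma(S)=0,\qquad \Gamma(S')\equiv(-1)^n\,n\,K_n^T\,\nabla_xS,
\]
where $\equiv$ means equality modulo the $F$-span of the entries of $S$. Differentiating the first equation gives $\Gamma(\nabla_xS)\equiv0$. As $\Gamma$ commutes with left multiplication by $K_n^T$, it follows that $\Gamma^2(S')\equiv0$. But $\Gamma$ is semisimple because $K_n$ is. Hence $\Gamma(S')\equiv0$ and $\nabla_xS\equiv0$. The entries of $S$ are then torsion, which is a contradiction.

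For the second part it suffices, by the Jacobi identity, to prove that $[\delta_l,c]$ lies in $\cL_2$ for each entry $c$ of each $c_{ij}$. By the first part, $c$ belongs to a finite set $B$ of $F$-linear combinations of such entries with $\nabla_xB\subset\operatorname{span}_FB+\cL_1$. For large $l$ we have $[\delta_l,B]=0$. The identity $[\delta_{l-1},b]=[\delta_l,\nabla_xb]-\nabla_x[\delta_l,b]$ then gives $[\delta_l,B]\subset\cL_2$ for all $l$, by descending induction.
\end{proof}

Let $\g^0$ be the $F$-span of the entries of the $\delta_j$ with $j<0$ and of all the $c_{ij}$. It consists of the elements of $\cL$ that annihilate $x$, $t$ and all the $u_j$. The \emph{Lie algebra of the covering} is
\[
\g=\g^0\cap\cV=\cL\cap\cV .
\]
It is a Lie algebra over $F$ and an ideal of $\cL$.

\begin{lemma}\label{irred}
A covering is irreducible if and only if $\g^0$ spans all the directions along $w$ at a generic point. In general, near a generic point there are first integrals, independent with respect to $w$, whose level sets are irreducible coverings.
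\end{lemma}

\begin{proof}
Take $w'$ empty. A first integral is annihilated by $\delta_j$ for large $j$, hence by \eqref{delta} for all $j$, hence by $\cL$. Conversely, $\cL$ spans an involutive distribution which contains $\partial/\partial u_j$ for $j\ge k$ and projects onto all the base directions. Its corank is that of $\g^0$ along $w$. Where this is constant, the Frobenius theorem provides that number of first integrals, and $\g^0$ spans the directions along $w$ of their level sets.
\end{proof}

\subsection{The dispersion relation}

Equation \eqref{cosym} says that $\nabla_t$ acts on $Q$ as an operator of order $n$ in $\nabla_x$. By Proposition~\ref{struct}, this property passes to the whole Lie algebra in the following form.

\begin{proposition}\label{disp}
{\rm(a)} Any $r+1$ elements of $\g^0$ are linearly dependent over $F[\nabla_x]$.

{\rm(b)} For each $Y\in\g^0$ and $i\ge0$ there are $P\ne0$ and $P_j$ in $F[\nabla_x]$ such that
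\[
P\,\nabla_t^iY=\sum_{j<r}P_j\nabla_t^jY,\qquad \ord P_j\le\ord P+n(i-j).
\]

{\rm(c)} There is an operator $\Delta=\sum_{j=0}^e\beta_j\nabla_x^{n(e-j)}\nabla_t^j$, with $\beta_j\in F$ and $\beta_0\ne0$, such that for each $Y\in\g^0$ there are $P\ne0$ and $P_j$ in $F[\nabla_x]$ with
\[
P\,\Delta Y=\sum_{j<r}P_j\nabla_t^jY,\qquad \ord P_j<\ord P+n(e-j).
\]
\end{proposition}

\begin{proof}
Let $\mathbb D$ be the skew field of fractions of $F[\nabla_x]$. Its elements of order at most zero form a discrete valuation ring $\mathbb O$, with uniformizer $\nabla_x^{-1}$ and residue field $F$. By Proposition~\ref{struct}, the space $\mathbb D\otimes_{F[\nabla_x]}\g^0$ is spanned by the $r$ entries of $Q$. The kernel of the map from $\g^0$ to this space is the torsion, so that (a) follows.

Let $\Lambda_0$ be the $\mathbb O$-module generated by the entries of $Q$, and put $\theta=\nabla_x^{-n}\nabla_t$. Let $\chi$ be the characteristic polynomial of $(-1)^{n+1}K_n$, so that $\chi(0)\ne0$. By \eqref{cosym}, $\theta$ preserves each $\nabla_x^a\Lambda_0$, and $\chi(\theta)$ maps it into $\nabla_x^{a-1}\Lambda_0$.

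The module $\Lambda=\sum_{j\ge0}\mathbb O\,\theta^jY$ lies in some $\nabla_x^a\Lambda_0$, so it is free of rank at most $r$. On $\Lambda/\nabla_x^{-1}\Lambda$ the map $\theta$ induces an $F$-linear map $\bar\theta$ with cyclic vector $Y$. By Nakayama's lemma, $\Lambda$ is generated by the $\theta^jY$ with $j<r$. Expressing $\theta^iY$ in these generators and clearing denominators gives (b). Finally, for large $b$,
\[
\chi(\theta)^b\Lambda\subset\Lambda\cap\nabla_x^{a-b}\Lambda_0\subset\nabla_x^{-1}\Lambda .
\]
Thus $\chi(\bar\theta)$ is nilpotent, and $\chi(\bar\theta)^r=0$. If $\beta_j$ are the coefficients of $\chi^r$ and $e=r^2$, we obtain $\Delta Y\in\nabla_x^{ne-1}\Lambda$, which gives (c).
\end{proof}

\subsection{The reduction associated to a subalgebra}\label{s23}

We now choose a gauge adapted to $\g$. The construction is the usual one in holonomy theory, and is a version of Igonin's normal form \cite{Ig1,Ig2}.

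Assume that the covering is irreducible. The components along $w'$ of the elements of $\g^0$ belong to $F$. By Lemma~\ref{irred}, each base coordinate field $\partial/\partial b_i$ therefore has a lift $H_i\in\cL$, and $\g$ contains a basis $e_1,\dots,e_m$ of $\cV$. For $b_i$ a component of $u_j$ with $j\ge k$ we take $H_i=\partial/\partial b_i$. Fix a generic point $o$, at which these fields are holomorphic and the $e_i$ are independent, and take it as origin. Let $\g_o$ be the complex Lie algebra formed by the restrictions, to the fibre $b=0$, of the elements of $\g$ that are holomorphic at $o$. It is transitive. Let $L$ be its closure in the Lie algebra of formal vector fields at $o$.

Let $b_1,\dots,b_q$ include $x,t,w'$, the $u_j$ with $j<k$, and all base variables on which the $H_i$ and $e_i$ depend. Consider the composition of flows
\[
g_{b,z}=\exp(b_qH_q)\circ\dots\circ\exp(b_1H_1)\circ\exp(z_me_m)\circ\dots\circ\exp(z_1e_1).
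\]
Since $\g$ is an ideal of $\cL$, for each holomorphic $Y\in\g$ the restriction of $g_{b,z}^*Y$ to the fibre is a power series, in $z$ and the base variables, with coefficients in $\g_o$. This has two consequences.

First, $(b,z)\mapsto g_{b,z}(o)$ is a system of coordinates, so that the formal expansion of $g^*_{b,z}Y$ at $o$ defines a homomorphism of Lie algebras over $F$,
\begin{equation}\label{iota}
\iota:\g\longrightarrow L\mathbin{\widehat\otimes}E .
\end{equation}
The $E$-span of its image is dense, as one sees by evaluating at $o$. The value of $\iota(Y)$ at the origin is $Y$ itself, written in a certain basis of $\cV$.

Second, take $g_{b,0}$ as a gauge transformation. The new coordinate fields $\partial/\partial b_i$ differ from the $H_i$ by series of brackets of two or more $H$'s, and these brackets belong to $\g$. Also $D_x-\sum_iD_x(b_i)H_i$ belongs to $\g$, and similarly for $D_t$. Hence in the new gauge all the Taylor coefficients of the equations for $w''$, with respect to the base variables, lie in $\g_o$. If $\g_o$ is finite-dimensional, these equations are a Lie system.

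Suppose now that a subalgebra $\mathfrak h$ lies strictly between $\g_o$ and its isotropy subalgebra. As is classical, $\g_o$ then preserves a non-trivial foliation. Explicitly, choose $e_1,\dots,e_s$ so that on the fibre they span $\mathfrak h$ modulo the isotropy. The components of $Y\in\g_o$ along $z_{s+1},\dots,z_m$ are found by reducing $g_{0,z}^*Y$ modulo $\mathfrak h$, and they do not depend on $z_1,\dots,z_s$. This is the reduction to a homogeneous space of \cite[Sections 2.5 and 2.7]{Ram}. We have obtained the following alternative.

\begin{proposition}\label{altern}
For an irreducible covering, near a generic point one of the following holds.
\begin{itemize}
\item[\rm(i)] In a suitable gauge, the equations for a non-empty proper part of the variables $w''$ do not involve the remaining ones.
\item[\rm(ii)] In a suitable gauge, the equations for $w''$ are a Lie system with a transitive and primitive Lie algebra, and with coefficients in $F$.
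\item[\rm(iii)] The algebra $L$ is primitive and infinite-dimensional.
\end{itemize}
\end{proposition}

\section{Coverings of Cartan type}\label{s3}

In this section and the next we assume that (iii) holds, in order to reach a contradiction. By Cartan's classification \cite{Car,GQS,Gui}, in suitable formal coordinates $L$ consists of all vector fields, or of those preserving a volume or symplectic form, exactly or up to a constant factor, or of those preserving a contact structure. The closure $L'$ of $[L,L]$ is the general, special, Hamiltonian or contact algebra. It is transitive and has no non-trivial closed ideal. If $\g'=[\g,\g]$, the $E$-span of $\iota(\g')$ is dense in $L'\mathbin{\widehat\otimes}E$.

Razmyslov \cite{Raz} showed that for the algebra of all vector fields multiplication by certain functions can be expressed through Lie brackets. In the other three cases such a multiplication does not preserve the algebra. We will use his idea of alternation, but on a tensor power of $L'$, where all four cases can be treated together.

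\subsection{An alternating operator}

We filter $L'$ by giving order $j$ to the fields that vanish to order $j+1$ at the origin, and denote by $\gl=\bigoplus_{j\ge-1}\gl^j$ the associated graded algebra. In the first three cases $\gl^0$ is $\mathfrak{gl}_m$, $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$. In the contact case, take Darboux coordinates $z,v_1,\dots,v_d$, with $d=m-1$ even. The leading terms of the contact fields show that $\gl$ is the direct sum of the lines spanned by
\[
\eta_a=2z^a\partial_z+az^{a-1}\sum_iv_i\partial_{v_i}\qquad(a\ge0)
\]
and of the spaces $z^aS_b$, with $a\ge0$ and $b\ge1$. Here $S_b$ is the space of Hamiltonian fields in the variables $v$ with homogeneous Hamiltonian of degree $b$.

In the contact case we use as a second degree the eigenvalue of $\ad(z\partial_z)$. Thus $\eta_a$ has bidegree $(a-1,a-1)$, and $z^aS_b$ has bidegree $(a+b-2,a)$. In the other cases the second degree is zero. Ordering the bidegrees lexicographically refines the filtration of $L'$, compatibly with the bracket and with the same graded algebra $\gl$. Tensor powers are filtered by total bidegree.

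\begin{lemma}\label{omega}
There are $l\ge1$ and an operator $\Omega(Y)$ on $L'^{\otimes l}$, multilinear in $Y=(Y_1,\dots,Y_M)$, which is a signed sum of tensor products of monomials in the $\ad Y_i$ and has the following property. For $Y_i\in L'$ it preserves the filtration and induces $\alpha(Y)\,\Omega_0$ on $\gl^{\otimes l}$. Here $\alpha\ne0$ is a multilinear form depending on finite jets, and $\Omega_0$ is a fixed operator with non-zero trace on $J=(\gl^{-1})^{\otimes l}$.
\end{lemma}

\begin{proof}
Put $Z_1=\gl^{-1}$ and $Z_2=\gl^{-1}\oplus\gl^0\oplus\gl^1$. In the contact case we omit the summand $z^2S_1$ from $Z_2$, and we also use $Z_0=\C\eta_0$. Each $Z_i$ is the sum of all the components of $\gl$ up to a certain bidegree. Let $G$ be $GL_m$ in the general and special cases, $\C^*Sp_m$ in the Hamiltonian case, and the group generated by $Sp_d$ and the separate dilations of $z$ and $v$ in the contact case. It acts on $\gl$ by automorphisms, and each $Z_i$ is a sum of pairwise non-isomorphic irreducible $G$-modules. We call these summands \emph{letters}, and mark those of $Z_1$ with one prime and that of $Z_0$ with two.

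We choose a list of multilinear Lie monomials $\mu$, with a letter assigned to each argument, and numbers $t_\mu\ge0$. In the first three cases we take
\[
\begin{array}{c|ccc}
\mu& U\subset\gl^0&[\gl^{-1},U],\ \ U\subset\gl^1&[(\gl^{-1})',U],\ \ U\subset\gl^1\\ \hline
t_\mu&\dim U&\kappa\dim U&(1-\kappa)\dim U
\end{array}
\]
where $U$ runs over the letters and $\kappa=m/\dim\gl^1\le1$. In the contact case put $s_b=\dim S_b$ and $\kappa=s_3/d-2$. Then $0\le\kappa\le s_2$, and we take
\[
\begin{array}{c|cccccccc}
\mu&S_2&\eta_1&[\eta_0,\eta_2]&[S_1,S_3]&[[\eta_0'',zS_1],S_3]&[S_1',S_3]&[\eta_0',zS_2]&[\eta_0'',zS_2]\\ \hline
t_\mu&s_2&1&1&d&d&\kappa d&\kappa&s_2-\kappa
\end{array}
\]
These lists have two properties. First, the values of each $\mu$ on its letters span a non-zero subspace of $\gl^0$ on which the trace form of $\gl^{-1}$ is nondegenerate. Indeed, this subspace is an ideal of $\mathfrak{gl}_m$, $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$, or else $S_2$ or $\C\eta_1$. Second, if each $\mu$ is counted $t_\mu$ times, then each letter $U\subset Z_i$ occurs $\kappa_i\dim U$ times, with $\kappa_i$ depending only on $i$.

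Now let each argument of $\mu$ range over the whole space $Z_i$ that contains its letter. Let $\tau_\mu(Y,Y')$ be the trace of the block $\gl^{-1}\to\gl^{-1}$ of $\ad\mu(Y)\ad\mu(Y')$. The collection of tensors $\tau=(\tau_\mu)$ is fixed by $G$. We claim that it is semistable for $\prod_iSL(Z_i)$.

Suppose it is not. Kempf's theorem \cite{Kem} attaches to an unstable vector a canonical parabolic subgroup, each maximal torus of which contains a destabilizing one-parameter subgroup defining that parabolic subgroup. The corresponding flags in the $Z_i$ are then $G$-stable, so their members are sums of letters. Hence there is a destabilizing one-parameter subgroup with a single weight $\omega_U$ on each letter, and $\sum_{U\subset Z_i}\omega_U\dim U=0$. By the first property, the sums of the weights of the letters of the different $\mu$ are all non-zero and of the same sign. By the second, their combination with coefficients $t_\mu$ is zero. This contradiction proves the claim.

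Some homogeneous invariant of positive degree is therefore non-zero at $\tau$. By the first fundamental theorem for the special linear group, some complete contraction of a product $\tau_{\mu_1}\otimes\dots\otimes\tau_{\mu_l}$ with volume elements of the $Z_i$ is non-zero. This contraction divides the arguments into sets, each attached to some $Z_i$ and of size $\dim Z_i$. We define $\Omega$ by alternating
\[
\bigotimes_{j=1}^l\ \ad\mu_j(\cdots)\,\ad\mu_j(\cdots)
\]
over each of these sets. Let $\Omega_0$ be the operator on $\gl^{\otimes l}$ obtained by inserting a homogeneous basis of the corresponding $Z_i$ in each set. It is homogeneous, and the trace of its block $J\to J$ is the contraction above. Hence it has bidegree zero.

Finally, the exterior product of $\dim Z_i$ elements of $L'$ has filtration degree at least that of $\Lambda^{\dim Z_i}Z_i$, and its component in that degree is a determinant times the volume element. This is because $Z_i$ is an initial segment of $\gl$. The statement follows, $\alpha$ being the product of these determinants.
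\end{proof}

\subsection{Progressions in the Lie algebra of the covering}

By a \emph{quasi-polynomial} we mean an expression $q(s)=\sum_{c\in C}c^sq_c(s)$, where the $q_c$ are polynomials and $C$ is a finite subset of a torsion-free subgroup of $\C^*$. Its coefficients are those of the $q_c$, and its degree is the largest of their degrees. By the Skolem--Mahler--Lech theorem \cite{Lec}, a non-zero quasi-polynomial with coefficients in a complex vector space has finitely many zeros in the positive integers. A \emph{progression of ratio} $f\ne0$ is a sequence $f^sq(s)$, defined for all large integers $s$, with $q$ a non-zero quasi-polynomial.

\begin{proposition}\label{progr}
There is an $F$-subspace $\cA\subset E$ such that
\begin{itemize}
\item[\rm(a)] $\cA$ is stable under $D_x$ and under $\g$;
\item[\rm(b)] $\cA$ contains $m$ functions $f_1,\dots,f_m$ that are independent with respect to $w''$;
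\item[\rm(c)] each non-zero $f\in\cA$ is the ratio of a progression of elements of $\g$, the coefficients of $q$ being in $\cV$.
\end{itemize}
\end{proposition}

\begin{proof}
The continuous dual of $L'$ is a simple $U(L')$-module of countable dimension. Its endomorphisms are thus scalars, and its $l$-th tensor power is simple over $U(L')^{\otimes l}$. Consider the maps
\begin{equation}\label{Phi}
\Phi(V_1\otimes\dots\otimes V_l)=[\gamma_1V_1,[\gamma_2V_2,\dots,\gamma_lV_l]\dots],
\end{equation}
where the $\gamma_i$ are monomials in $\ad L'$. The components of their values at the origin span a non-zero submodule of that tensor power, hence all of it. So there are finitely many $\Phi$ whose values determine the class in $J$ of any tensor. The values of these maps, and of all maps \eqref{Phi} with monomials of the same lengths, factor through a finite-dimensional quotient $J'$ of $L'^{\otimes l}$ by the tensors of large total order. By density, over $E$ we may take the $\gamma_i$ to be monomials in $\ad\g'$.

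Choose $\ell\ge1$ such that the non-zero eigenvalues of $\Omega_0^\ell$ on $\operatorname{gr}J'$ generate a torsion-free group and $\tr(\Omega_0^\ell|J)\ne0$. This is possible because $\Omega_0|J$ is not nilpotent. Let $\cO$ be the $F$-span of the products of $\ell$ operators $\Omega(Y)$ with arguments in $\g'$. Each $\Theta\in\cO$ acts on the $l$-th tensor power of $\g'$ over $F$. Through \eqref{iota} it also acts $E$-linearly on $J'\otimes E$ and on $J\otimes E\cong\cV^{\otimes l}$. By Lemma~\ref{omega} this action is block triangular, with diagonal part
\[
f_\Theta\,\Omega_0^\ell,\qquad f_\Theta=\tr(\Theta|\cV^{\otimes l})\big/\tr(\Omega_0^\ell|J).
\]
We define $\cA=\{f_\Theta:\Theta\in\cO\}$.

(a) Let $H$ be $D_x$ or an element of $\g$. Then $\ad H$ acts on both tensor powers by the Leibniz rule, $[\ad H,\Theta]$ belongs to $\cO$, and its trace on $\cV^{\otimes l}$ is $H(\tr\Theta)$.

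(c) Let $f_\Theta\ne0$. For $V\in\g'^{\otimes l}$ and $\Phi$ as above, the fields $\Phi(\Theta^sV)$ lie in $\g$, and they depend $E$-linearly on the class of $\Theta^sV$ in $J'\otimes E$. For large $s$ they are thus of the form $f_\Theta^sq(s)$. If $q$ were zero for all $V$ and $\Phi$, then $\Theta$ would be nilpotent on $\cV^{\otimes l}$, whereas its trace is not zero.

(b) Let $\mathcal W\subset\cV$ be the subspace annihilating $\cA$. By (a), the elements of $E\otimes_F\g$ with value in $\mathcal W$ form a subalgebra for the $E$-bilinear bracket. By density the same holds in $L\mathbin{\widehat\otimes}E$, which is still primitive. Hence $\mathcal W=0$ or $\mathcal W=\cV$. In the second case $\g$ annihilates $\alpha(Y)^\ell$, and therefore $\alpha(Y)$, for all $Y_i\in\g'$. The trace computation of (a) gives $\sum_i\alpha(\dots,[H,Y_i],\dots)=0$ for $H,Y_i\in\g'$, and by density for $H,Y_i\in L'$. The kernel of $\alpha$ in its first argument is then a proper closed ideal of finite codimension in $L'$, which is impossible. Thus $\mathcal W=0$.
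\end{proof}

\section{Nonexistence of coverings of Cartan type}\label{s4}

We now confront Propositions~\ref{disp} and~\ref{progr}. The size of the frequency of a function will be measured by the radius of convergence of its Taylor series with respect to a non-archimedean absolute value. We use the elementary properties of such series \cite{BGR}.

\subsection{Passage to scalar functions}

Adjoin to $E$ the entries of an $m\times m$ matrix of indeterminates $\psi$, and call $E'$ the resulting field. Extend $D_x$ and $D_t$ by $D_x\psi=-\psi\,\partial X''/\partial w''$ and $D_t\psi=-\psi\,\partial T''/\partial w''$, where $X''$ and $T''$ are the right hand sides of the equations for $w''$. The map $Y\mapsto\psi Y=(y^1,\dots,y^m)$ turns $\nabla_x,\nabla_t$ into $D_x,D_t$, which therefore still commute. We call the $y^j$, for $Y\in\g$, the \emph{components of} $\g$. For each $j$ they satisfy the relations of Proposition~\ref{disp}, and each non-zero $f\in\cA$ is the ratio of a progression $y_s=f^sq(s)$ of components with the same index $j$.

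For $g\in E$ we have $Y(g)=\sum_jy^j\xi_j(g)$, where the $\xi_j:E\to E'$ are derivations over $F$ commuting with $D_x$. Let $\Xi=(\xi_jf_i)$ and $h=\det\Xi\ne0$. Then
\begin{equation}\label{cramer}
h\,y^j=\sum_i(\operatorname{adj}\Xi)_{ji}\,Y(f_i),\qquad Y(f_i)\in\cA .
\end{equation}

Fix a progression $y_s=f^sq(s)$. Let $\cP$ be the complex span of the $c^ss^i$ with $c\in C$ and $i\le\deg q+1$, and let $d=\dim\cP$. Since non-zero elements of $\cP$ have finitely many zeros, we can choose inductively an infinite set $\Sigma$ of large integers such that evaluations at any $d$ of them are independent on $\cP$. Divide $\Sigma$ into consecutive blocks $\Sigma_1<\Sigma_2<\cdots$ of $r+1$ elements. By Proposition~\ref{disp}(a) there are non-trivial relations
\begin{equation}\label{blocks}
\sum_{s\in\Sigma_j}P_s\,y_s=0,\qquad P_s\in F[D_x],\qquad j=1,\dots,d+1 .
\end{equation}

\begin{lemma}\label{dalg}
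For each $f\in\cA$, the functions $D_x^Nf$, $N\ge0$, generate a finitely generated field over $F$.
\end{lemma}

\begin{proof}
We may assume that $f$ is transcendental over $F$. Differentiate the first $d$ relations \eqref{blocks} until they all have the same order $N\ge1$. Up to terms in the field $E_1$ generated over $F$ by the derivatives of order less than $N$ of $f$ and of the coefficients of $q$, they read
\[
\sum_{s\in\Sigma_j}a_sf^s\,\tilde q(s)\equiv0,\qquad \tilde q(s)=s\,q(s)\,\frac{D_x^Nf}{f}+D_x^Nq(s),
\]
with $a_s\in F$ not all zero in each block. This is a linear system for the $d$ coefficients of $\tilde q\in E'\otimes\cP$. Its determinant is a polynomial in $f$ over $F$. The highest term of this polynomial comes from the last $s$ with $a_s\ne0$ in each block, and is not zero by the choice of $\Sigma$. Hence the coefficients of $\tilde q$ lie in $E_1$. Those of top degree give $D_x^Nf\in E_1$, and then the coefficients of $D_x^Nq$ lie in $E_1$ as well. So $E_1$ is stable under $D_x$, and it is finitely generated.
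\end{proof}

A finitely generated field over $F$ that is stable under $D_x$ is the field of fractions of a finitely generated $F$-algebra stable under $D_x$. It suffices to add to the generators the inverse of a common denominator of their derivatives. In this algebra, $D_x^Ng$ is a polynomial of degree $O(N)$ in the generators.

\subsection{The radius of convergence}

Let $E_0$ be the field generated over $F$ by all the $D_x^Nf_i$. Fix a normal projective model of $E_0$ over $F$, a prime divisor on it, and the corresponding absolute value, which is trivial on $F$. We extend it to a complete algebraically closed field $\K\supset E'$ whose value group is $\mathbb R_{>0}$. All non-zero integers have absolute value one. We identify each $g\in E'$ with its Taylor series
\[
\sum_{N\ge0}D_x^N(g)\,\frac{\zeta^N}{N!}\in\K[[\zeta]],\qquad\text{and put}\quad |g|_\sigma=\sup_N|D_x^Ng|\,\sigma^N .
\]
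This is an embedding of rings which turns $D_x$ into $d/d\zeta$. If $g\in F$ is not zero and $\sigma<1$, then $|g|_\sigma=1$ and the constant term strictly dominates.

By Lemma~\ref{dalg} and the remark after it, the elements of $\cA$ have positive radius of convergence. The local ring of the divisor is a localization of a finitely generated algebra, so that $|\xi_jg|\le M|g|$ on $E_0$ for some constant $M$. Therefore
\begin{equation}\label{jac}
|\xi_jf_i|_\sigma\le M\,|f_i|_\sigma\qquad\text{for all }\sigma .
\end{equation}
By \eqref{cramer}, the components of $\g$ have positive radius as well. Take a maximal family of elements of $\g$ independent over $F[\nabla_x]$. It is finite. Let $\rho$ be the smallest among the number $1$ and the radii of their components. Every other component of $\g$ satisfies a linear equation over $F$ whose right hand side is a combination of derivatives of these. Hence all the components of $\g$ converge for $|\zeta|<\rho$.

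\begin{lemma}\label{bounded}
The elements of $\cA$ and the components of $\g$ have finite norm $|\cdot|_\rho$.
\end{lemma}

\begin{proof}
Let $f\in\cA$ be non-zero, with a progression as in \eqref{blocks}, and let $\sigma<\rho$. The series converging for $|\zeta|\le\sigma$ form a principal ideal domain. By Lemma~\ref{A1}, $f$ belongs to it and the coefficients of $q$ belong to its field of fractions. For a non-zero series $g$ in this ring, let $\nu(g)$ be the last index at which the maximum defining $|g|_\sigma$ is attained. It is the degree of the reduction of $g$, so it is additive and extends to fractions.

Let $N_0$ be the largest order of the operators in \eqref{blocks}. We claim that $\nu(f)\le N_0$. Among the coefficients of $q$ of maximal norm, retain those of maximal $\nu$. Their leading terms define a non-zero element of $\cP$ over the residue field, which has fewer than $d$ zeros in $\Sigma$. Outside these zeros $\nu(q(s))$ is constant. At least two of the $d+1$ blocks contain no such zero. For $s'$ in the first of them and $s$ in the second,
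\[
\nu(y_s)=\nu(y_{s'})+(s-s')\,\nu(f)\ge\nu(f).
\]
Suppose that $\nu(f)>N_0$. Since $\sigma<1$, we then have $\nu(P_sy_s)=\nu(y_s)-\ord P_s$ whenever $P_s\ne0$, and these numbers are distinct. But a sum of series with distinct values of $\nu$ is not zero, in contradiction with \eqref{blocks}.

Thus $|f|_\sigma\le\max_{N\le N_0}|D_x^Nf|$ for all $\sigma<\rho$. The assertion about the components follows from \eqref{cramer}, \eqref{jac} and $|h|_\sigma\ge|h|$.
\end{proof}

\begin{proposition}\label{rho}
We have $\rho=1$.
\end{proposition}

\begin{proof}
Suppose that $\rho<1$. If all the elements of $\cA$ had radius greater than $\rho$, then by \eqref{cramer} and \eqref{jac} the same would hold for $h$ and for all the $h\,D_x^Ny$, where $y$ is any component of $\g$. Since the order of a pole increases under differentiation, $y$ would have no pole in $|\zeta|\le\rho$, and would have radius greater than $\rho$. This contradicts the definition of $\rho$. Hence some $f\in\cA$ has radius exactly $\rho$.

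Choose $\varpi\in\K$ with $|\varpi|=\rho$, use the variable $\zeta/\varpi$, and write $\partial=\varpi D_x$ and $\|\cdot\|=|\cdot|_\rho$. This norm is multiplicative on the ring $\cB$ of bounded series, and extends to its field of fractions. The derivation $\partial$ does not increase it, and so acts on the residue field. The \emph{reduction} $\bar g$ of $g\ne0$ is the residue class of $g$ divided by a scalar of the same norm. The residue field contains the polynomials in $\zeta/\varpi$ over the residue field of $\K$. For $g\in\cB$,
\begin{equation}\label{polyred}
\bar g\ \text{ is a polynomial}\quad\Longleftrightarrow\quad\|\partial^Ng\|<\|g\|\ \text{ for some }N .
\end{equation}
In that case $g$ has a \emph{record}, that is, a coefficient strictly larger in absolute value than all the later ones. By Lemmas~\ref{dalg} and~\ref{A2}, $f$ has only finitely many records. Replacing $f$ by a high derivative, which still lies in $\cA$, we may assume that it has none. Then $\bar f$ is not a polynomial, and $\partial\bar f\ne0$.

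Take a progression $y_s=f^sq_0(s)$ of components of $\g$, and write
\[
\varpi^{nj}D_t^jy_s=f^sq_j(s),\qquad \deg q_j\le\deg q_0+j .
\]
The coefficients of the $q_j$ are fractions of elements of $\cB$. For such a quasi-polynomial $q$, let $\|q\|$ be the largest norm of its coefficients and $\bar q$ its reduction. For all large $s$, the norm of $q(s)$ is $\|q\|$ and its reduction is $\bar q(s)$. By Lemma~\ref{A1}, applied to the ring of polynomials,
\begin{equation}\label{nopoly}
\text{if $q\ne0$, then $\bar f^s\,\bar q(s)$ cannot be a polynomial for all large $s$.}
\end{equation}

Put $M_0=\max_{j<r}\|q_j\|$, and suppose that $\|q_i\|>M_0$ for some $i$. Apply Proposition~\ref{disp}(b) to $y_s$, with $P$ monic of order $N$, and multiply by $\varpi^{N+ni}$. Since $\rho<1$, we obtain $\|\partial^N(f^sq_i(s))\|<\|f^sq_i(s)\|$ for all large $s$. This contradicts \eqref{polyred} and \eqref{nopoly}. Hence $\|q_i\|\le M_0$ for all $i$.

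Among the indices $j$ with $\|q_j\|=M_0$, let $j_0$ be the last one at which $\deg\bar q_j-nj$ is maximal. It exists because $n\ge2$. Replacing $y_s$ by $D_t^{j_0}y_s$, we may assume that for every $j\ge1$
\begin{equation}\label{dom}
\|q_j\|<\|q_0\|,\qquad\text{or else}\qquad\|q_j\|=\|q_0\|\ \text{ and }\ \deg\bar q_j<\deg\bar q_0+nj .
\end{equation}
Now $\varpi^{ne}\Delta y_s=f^sq(s)$, where
\[
q=\sum_{j=0}^e\beta_j\Bigl(\partial+s\,\frac{\partial f}{f}\Bigr)^{n(e-j)}q_j .
\]
Since $\beta_0\ne0$ and $\partial\bar f\ne0$, the term with $j=0$ has norm $\|q_0\|$, and its reduction has degree exactly $\deg\bar q_0+ne$. By \eqref{dom}, each of the other terms has either a smaller norm or a reduction of smaller degree. Hence $\|q\|=\|q_0\|=\max_j\|q_j\|$. As the inequality in Proposition~\ref{disp}(c) is strict, for each large $s$ there is $N$ with $\|\partial^N(f^sq(s))\|<\|f^sq(s)\|$. This again contradicts \eqref{polyred} and \eqref{nopoly}.
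\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{nocartan}
Case {\rm(iii)} of Proposition~\ref{altern} does not occur.
\end{theorem}

\begin{proof}
By Lemma~\ref{bounded} and Proposition~\ref{rho}, the functions $D_x^Nf_i$ have poles of bounded order along each prime divisor of the model of $E_0$. They lie in a finitely generated algebra, so only finitely many divisors carry poles. Hence they span a finite-dimensional space $V$ over $F$, which is stable under $D_x$.

For large $j$ the fields $\delta_j$ annihilate a basis of $V$, so they preserve $V$. By \eqref{delta}, all the $\delta_j$ preserve $V$, and so does $\g$. The action of $\g$ on $V$ is $F$-linear, and it is faithful because $V$ contains $f_1,\dots,f_m$. Thus $\g$ is finite-dimensional over $F$. This is impossible, since the $E$-span of $\iota(\g)$ is dense in $L\mathbin{\widehat\otimes}E$.
\end{proof}

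\begin{proof}[Proof of Theorem~\ref{main}]
Take any non-empty open set. Consider all its open subsets, and all the gauges on them in which $w=(w_{(1)},\dots,w_{(p)})$, with non-empty blocks such that the equations for $w_{(i)}$ do not involve the later blocks. Choose one with $p$ maximal. The first $i$ blocks form an irreducible covering, to which we apply Proposition~\ref{altern} with $w''=w_{(i)}$. Case (i) is excluded by the maximality of $p$, and case (iii) by Theorem~\ref{nocartan}. So on a smaller open set a change of $w_{(i)}$ puts its equations in the form \eqref{tower}. This change keeps the triangular form and does not affect the earlier blocks. It suffices to carry it out for $i=1,\dots,p$.
\end{proof}

\section{Applications and illustrative examples}\label{s5}

The next two statements hold near the points of a dense open set, for any nondegenerate system \eqref{evol}.

\begin{corollary}
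Every covering with a single pseudopotential is gauge equivalent to a pair of Riccati equations
\[
w_x=a_0+a_1w+a_2w^2,\qquad w_t=b_0+b_1w+b_2w^2,
\]
whose coefficients depend only on $x$, $t$ and the $u_j$.
\end{corollary}

\begin{proof}
If there is a non-constant first integral, we take it as the new $w$. Otherwise we apply Theorem~\ref{main}, and Lie's theorem that a finite-dimensional transitive algebra on the line is contained, in a suitable coordinate, in the span of $\partial_w$, $w\partial_w$ and $w^2\partial_w$.
\end{proof}

A B\"acklund transformation between two systems is a third system which is a covering of both \cite{KV}. Miura maps of any order are a particular case.

\begin{corollary}
Consider a B\"acklund transformation between \eqref{evol} and any other system. The transforms of a solution of \eqref{evol} are obtained by solving finitely many linear systems in succession. Moreover, if \eqref{evol} has a covering that is not gauge equivalent to $w_x=w_t=0$, then it has a non-trivial zero-curvature representation by finite matrices.
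\end{corollary}

\begin{proof}
Fix the first integrals and apply Theorem~\ref{main}. Since the $X_{i\alpha}$ are linearly independent, the compatibility of \eqref{tower} is the zero-curvature equation for the coefficients $a_{i\alpha}$, $b_{i\alpha}$. By Ado's theorem it can be written with matrices. The general solution of the $i$-th step is obtained by letting a fundamental matrix of the associated linear system act on the initial value \cite[Section 2.7]{Ram}. For $i=1$ the matrices depend only on $x$, $t$ and the $u_j$, and they are not a pure gauge because the covering is irreducible.
\end{proof}

Conservation laws count here as the Abelian zero-curvature representations. In the following examples we use a simple test. If a covering is a single Lie system in some gauge, then the $\delta_j$ with $j<0$ are combinations of its vector fields with coefficients independent of $w$. They then span a finite-dimensional space over the field of functions of $x$, $t$ and the $u_j$.

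\begin{example}
The equation $u_t=u_x$ has the irreducible covering $w_x=w_t=u+w^3$. Here $Q=\partial_w$, and $\nabla_x^jQ$ is a polynomial field of degree exactly $2j$ in $w$. So this covering is not a Lie system in any gauge, and the hypothesis $n\ge2$ is needed. Adding the equation $v_t=v_{xx}$ gives a system of order two with the same covering, so that the invertibility of $K_n$ is needed too.
\end{example}

\begin{example}
Let $\varphi(t,w)=t^{-1/2}e^{w^2/4t}$, which satisfies $\varphi_t+\varphi_{ww}=0$. The equation $u_t=u^2u_{xx}$ has the covering
\[
w^1_x=\frac1u,\quad w^1_t=-u_x,\qquad\quad w^2_x=\varphi(t,w^1),\quad w^2_t=-u\,\varphi_w(t,w^1),
\]
which is a tower of two quadratures. The $\nabla_x^jQ$ span the same space as $\partial/\partial w^1$ and the fields $(\partial_w^j\varphi)\,\partial/\partial w^2$ with $j\ge1$, and these are linearly independent. The covering is therefore irreducible, and it is not a single Lie system in any gauge.
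\end{example}

\appendix
\section{Two lemmas on progressions and power series}

\begin{lemma}\label{A1}
Let $R\supset\C$ be a principal ideal domain, and let $f^sq(s)$ be a progression over a field containing $R$. If $f^sq(s)\in R$ for all large $s$, then $f\in R$ and the coefficients of $q$ lie in the field of fractions of $R$.
\end{lemma}

\begin{proof}
The minimal linear recurrence of the sequence is defined over the field of fractions, and the roots of its characteristic polynomial are the $cf$ with $q_c\ne0$. If $f'$ is a conjugate of $f$, multiplication by $f'/f$ permutes these roots. So $f'/f$ is both a root of unity and a quotient of two elements of $C$, and hence equals one. Thus $f$ lies in the field of fractions, and by interpolation so do the coefficients of $q$. At each prime of $R$ the order of $q(s)$ is constant for large $s$, by the Skolem--Mahler--Lech theorem in the residue field. Hence the order of $f$ is not negative.
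\end{proof}

In the next lemma $\K$ is a complete non-archimedean field of residue characteristic zero. For $g=\sum g_N\zeta^N$ we write $\|g\|=\sup|g_N|$, and we call $N$ a record if $|g_N|>|g_{N'}|$ for all $N'>N$. We denote by $\cO^\dagger$ the ring of series with radius greater than one. The two halves of the proof follow the patterns of Kaplansky's theory of pseudo-convergence \cite{Kap} and of Maillet's theorem \cite{Mai}.

\begin{lemma}\label{A2}
Let $f$ be a series with $\|f\|<\infty$ which satisfies a non-trivial algebraic differential equation with coefficients in $\cO^\dagger$. If $f$ has infinitely many records, then $f\in\cO^\dagger$.
\end{lemma}

\begin{proof}
We start with a remark on a linear differential operator $A\ne0$ with coefficients in $\cO^\dagger$, whose largest norm we call $\|A\|$. Write $A\zeta^N=\sum_jp_j(N)\zeta^{N+j}$, with polynomials $p_j$. Let $\iota$ be the last $j$ for which $p_j$ has Gauss norm $\|A\|$. Split $A=A_0+A_1$ according to $j\le\iota$ and $j>\iota$, so that $\|A_1\|<\|A\|$. For all large $N$ we have $|p_\iota(N)|=\|A\|$. If such an $N$ is a record of a series $g$, then
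\begin{equation}\label{record}
|(A_0g)_{N+\iota}|=\|A\|\,|g_N| .
\end{equation}
For a differential polynomial $P$ over $\cO^\dagger$, write $f=f_0+g$, where $f_0$ is a truncation of $f$. Then
\begin{equation}\label{taylor}
P(f)=P(f_0)+A_0g+A_1g+R(g),
\end{equation}
where $A$ is the linearization of $P$ at $f_0$, and $R$ has only terms of degree at least two.

Let $\mu=\limsup|f_N|$, and suppose first that $\mu>0$. Let $c_j(P)$ be the largest norm of the partial derivatives of order $j$ of $P$ at $f$. We prove by induction on the degree that every $P$ of positive degree satisfies $\|P(f)\|>c_j(P)\mu^j$ for all $j\ge1$. The induction hypothesis, applied to the first partial derivatives, gives
\[
c_1(P)>0,\qquad c_1(P)\,\mu>c_j(P)\,\mu^j\quad(j\ge2),
\]
and this is also clear if $P$ has degree one. Truncate so far that $c_j(P)\|g\|^j<c_1(P)\mu$ for $j\ge2$. Then $\|A\|=c_1(P)$ and $\|R(g)\|<c_1(P)\mu$. The coefficients of $P(f_0)$ tend to zero, and the upper limit of the absolute values of those of $A_1g$ is at most $\|A_1\|\mu<c_1(P)\mu$. At a record we have $|f_N|>\mu$. So \eqref{record} and \eqref{taylor}, at a large record, give $\|P(f)\|>c_1(P)\mu$. This completes the induction, and shows that $f$ satisfies no equation, contrary to the hypothesis.

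Therefore $\mu=0$. Take $P\ne0$ of least degree with $P(f)=0$. Its linearization at $f$ is not zero, and we normalize it to have norm one. As the truncation advances, $g$ tends to zero, and $\|A\|$, $\iota$ and the reduction of $p_\iota$ become constant. Let $c\ge1$ bound the norms of all the partial derivatives of $P$ at all the truncations. Fix a truncation such that $\|A\|=1$, $\|g\|<1/(16c)$, and \eqref{record} holds at all the records of $g$. By \eqref{taylor}, $\|P(f_0)\|\le\|g\|$.

For $\sigma>1$ and $M\ge1$ put $\|g\|_M=\sup_N|g_N|\min(\sigma^N,M)$. This norm is submultiplicative, and differentiation does not increase it. The last index at which the supremum is attained is a record of $g$, so that $\|A_0g\|_M\ge\sigma^{-|\iota|}\|g\|_M$. Now take $\sigma$ so close to one that $\sigma^{|\iota|}\le2$ and that, for all $M$, the following hold: $\|P(f_0)\|_M\le2\|g\|$, the coefficients of $R$ have norm at most $2c$, and those of $A_1$ have norm less than $\sigma^{-|\iota|}$. Whenever $\|g\|_M\le1$, equation \eqref{taylor} gives
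\[
\|g\|_M\le\max\bigl(4\|g\|,\ 4c\,\|g\|_M^2\bigr).
\]
Thus $\|g\|_M$ never lies strictly between $4\|g\|$ and $1/(4c)$. It is continuous in $M$ and equals $\|g\|$ for $M=1$. Hence $\|g\|_M\le4\|g\|$ for all $M$, and $f$ has radius at least $\sigma$.
\end{proof}

\section*{Conclusions and outlook}

\subsection*{Conclusions}

For nondegenerate evolution systems we have obtained the converse of the familiar passage from zero-curvature representations to pseudopotentials. Near a generic point, every covering is assembled from Lie systems, and so every B\"acklund transformation has a superposition rule at each of its steps. In particular, the Riccati ansatz for a single pseudopotential loses no generality. The reason is dispersion: the whole Lie algebra of a covering obeys the dispersion relation of the equation, and the infinite primitive algebras of Cartan cannot do so.

\subsection*{Directions for future research}

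The diagonalizability of $K_n$ was used only in Proposition~\ref{struct}. We expect that invertibility is enough, but we have not proved it. Hyperbolic equations such as the sine-Gordon equation are not covered, since their evolution form has a singular leading matrix. It would also be of interest to characterize the equations all of whose irreducible coverings are single Lie systems, as happens for the Korteweg--de Vries equation \cite{Ig1}.

\begin{thebibliography}{99}\small

\bibitem{And} R.~L. Anderson, A nonlinear superposition principle admitted by coupled Riccati equations of the projective type, \emph{Lett. Math. Phys.} {\bf4} (1980), 1--7.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{CGM} J.~F. Cari\~nena, J. Grabowski and G. Marmo, Superposition rules, Lie theorem, and partial differential equations, \emph{Rep. Math. Phys.} {\bf60} (2007), 237--258.

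\bibitem{Car} \'E. Cartan, Les groupes de transformations continus, infinis, simples, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf26} (1909), 93--161.

\bibitem{CPR} M. Crampin, F.~A.~E. Pirani and D.~C. Robinson, The soliton connection, \emph{Lett. Math. Phys.} {\bf2} (1977), 15--19.

\bibitem{Gui} V. Guillemin, Infinite dimensional primitive Lie algebras, \emph{J. Differential Geom.} {\bf4} (1970), 257--282.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, The classification of the complex primitive infinite pseudogroups, \emph{Proc. Nat. Acad. Sci. USA} {\bf55} (1966), 687--690.

\bibitem{Ig1} S. Igonin, Coverings and fundamental algebras for partial differential equations, \emph{J. Geom. Phys.} {\bf56} (2006), 939--998.

\bibitem{Ig2} S. Igonin, Higher jet prolongation Lie algebras and B\"acklund transformations for $(1+1)$-dimensional PDEs, arXiv:1212.2199.

\bibitem{IM} S. Igonin and G. Manno, On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs, arXiv:1804.04652.

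\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} {\bf9} (1942), 303--321.

\bibitem{Kem} G.~R. Kempf, Instability in invariant theory, \emph{Ann. of Math.} {\bf108} (1978), 299--316.

\bibitem{KV} I.~S. Krasil'shchik and A.~M. Vinogradov, Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations, \emph{Acta Appl. Math.} {\bf15} (1989), 161--209.

\bibitem{Lec} C. Lech, A note on recurring series, \emph{Ark. Mat.} {\bf2} (1953), 417--421.

\bibitem{LS} S. Lie and G. Scheffers, \emph{Vorlesungen \"uber continuierliche Gruppen}, Teubner, 1893.

\bibitem{Mai} E. Maillet, Sur les s\'eries divergentes et les \'equations diff\'erentielles, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf20} (1903), 487--518.

\bibitem{Mar} M. Marvan, On zero-curvature representations of partial differential equations, in \emph{Differential Geometry and Its Applications}, Silesian University, Opava, 1993, 103--122.

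\bibitem{MSS} A.~V. Mikhailov, A.~B. Shabat and V.~V. Sokolov, The symmetry approach to classification of integrable equations, in \emph{What Is Integrability?}, Springer, 1991, 115--184.

\bibitem{MC} M. Musette and R. Conte, Riccati pseudopotential of AKNS two-family NLPDEs by Painlev\'e analysis, \emph{Teoret. Mat. Fiz.} {\bf99} (1994), 478--486.

\bibitem{OG} A. Odzijewicz and A.~M. Grundland, The superposition principle for the Lie type first-order PDEs, \emph{Rep. Math. Phys.} {\bf45} (2000), 293--306.

\bibitem{Ram} A. Ramos, \emph{Sistemas de Lie y sus aplicaciones en F\'{\i}sica y Teor\'{\i}a de Control}, Ph.D. thesis, Universidad de Zaragoza, 2002, arXiv:1106.3775.

\bibitem{Raz} Yu.~P. Razmyslov, Simple Lie algebras in varieties generated by Lie algebras of Cartan type, \emph{Math. USSR-Izv.} {\bf31} (1988), 541--573.

\bibitem{Sak} S.~Yu. Sakovich, On zero-curvature representations of evolution equations, \emph{J. Phys. A} {\bf28} (1995), 2861--2869.

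\bibitem{Sas} R. Sasaki, Soliton equations and pseudospherical surfaces, \emph{Nuclear Phys. B} {\bf154} (1979), 343--357.

\bibitem{WE} H.~D. Wahlquist and F.~B. Estabrook, Prolongation structures of nonlinear evolution equations, \emph{J. Math. Phys.} {\bf16} (1975), 1--7.

\end{thebibliography}

\end{document}
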